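# Flux-balance laws for the conservative self-force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flux-balance law gives the evolution of a particle's constants of motion in terms of fields at the boundaries of spacetime. The known laws in the Kerr spacetime capture only the dissipative part of the self-force. They fail on orbital resonances, where the conservative part also changes the Carter constant. In this paper, we show that the conservative part is a flux as well. We let the strength of the source vary along the worldline, and build a time-ordered symplectic current from the resulting retarded fields. For a scalar charge, the flux of this current through the horizon and null infinity gives the full self-force at each instant. On bound geodesics, resonant or not, the averaged law is a dispersion integral over asymptotic mode amplitudes, and it needs no regularization parameters. The same laws hold for the Teukolsky equation. They give the full averaged evolution of the Carter constant under the electromagnetic self-force on every resonance. They do the same for the gravitational self-force, without metric reconstruction, on every $n_r:n_\theta$ resonance with $n_r$ even, including the $2:3$ resonance.

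## I. Introduction

A small body orbiting a black hole perturbs the fields to which it couples, and these perturbations push it off a geodesic. This *self-force* drives the extreme mass-ratio inspirals that LISA is expected to observe [1]. Computing it directly is laborious, since the field must be found at the body, where it diverges, and then regularized. In the gravitational case, one must also reconstruct a metric from the curvature scalars that perturbation theory most readily provides. Flux-balance laws avoid these steps by using only fields at the horizon and at infinity.

Such laws were first established for the energy and angular momentum [2, 3]. Formulas in terms of asymptotic amplitudes were later found for the Carter constant [4, 5] and for all of the action variables [6]. Grant and Moxon [7] showed, for a scalar charge, that the change in the action variables is the flux of a symplectic current. Their current contains the regular field, which is defined only near the worldline, and they could move the flux to the boundaries only after discarding the conservative self-force. Grant [8] then obtained a global result, which also covers gravity. In it, the averaged evolution is an asymptotic flux plus the gradient of an averaged conservative Hamiltonian.

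As stressed in [8], the second term keeps this result from being a flux-balance law, because it requires the regularized field on the worldline. This term drops out of the evolution of the actions on non-resonant orbits, but not on resonances [6, 9], which shift the phase of an inspiral by an amount that grows as the inverse square root of the mass ratio [10]. For a scalar charge, Nasipak [11] found numerically that the conservative contribution is nonzero, and that it is particularly strong on the $2:3$ resonance. Conservative effects also enter all post-adiabatic waveforms, and current formulations compute them from the regular field [12].

In this paper, we remove this obstruction. The symplectic flux of two retarded fields depends only on the difference of the retarded and advanced Green's functions, which is why it appears to contain only dissipation. However, the retarded Green's function is this same difference multiplied by a step function. We supply the step function by giving the source a time-dependent strength. This leads to three results.

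- For a scalar charge on any confined worldline, geodesic or not, the full instantaneous self-force is a limit of asymptotic fluxes of retarded fields [Eq. (23)]. So is the change in any constant of motion over any finite time [Eq. (24)].
- On every bound geodesic, the averaged self-force is a dispersion integral over such fluxes [Eq. (26)]. This includes the conservative Hamiltonian and its resonant gradient [Eqs. (30) and (31)].
- The averaged evolution of the Carter constant is a dispersion integral over Teukolsky fluxes. This holds for the electromagnetic self-force on all resonances, and for the gravitational self-force when $n_r$ is even [Eq. (32)].

The fields that appear are generated by auxiliary sources on the particle's worldline, and not only by the physical source.

Several of our ingredients are known. Recovering a conservative response from a dissipative one is the idea behind the Kramers–Kronig relations. Self-forces have been computed by integrating Green's functions along the worldline [13], and the Teukolsky Green's function has been studied with this aim [14]. The bilinear Teukolsky current appears in [15, 16], and its relation to the Green's functions is familiar from field quantization [17]. Our gravitational argument uses an identity of Aksteiner, Andersson, and Bäckdahl [18], which we rederive in the form that we need.

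The paper is organized as follows. In Sec. II, we write each rate of change of interest as a differential operator acting on a regular Teukolsky field. In Sec. III, we express any such quantity as a flux, first in integrated and then in averaged form. We discuss the scope of the results in Sec. IV. The Appendix gives the fluxes in terms of mode amplitudes.

We follow the conventions of Wald [19], and those of [7] for the scalar field. The parameter $\varepsilon$ counts powers of the self-force, curly brackets enclose the arguments of linear functionals, and $\langle\cdot\rangle$ is the infinite proper-time average along the worldline.

## II. Equations of motion

We work outside a Kerr black hole with $|a|<M$, in Boyer–Lindquist coordinates. We write $\Delta=r^2-2Mr+a^2$ and $\zeta=r-ia\cos\theta$, and denote the horizon radius by $r_+$. All of our fields obey the Teukolsky equation [20],

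$$
\mathcal O_s\phi=\rho,\qquad s=0,\pm1,\pm2. \tag{1}
$$

For $s=0$, $\phi$ is a massless scalar field and $\mathcal O_0=\Box$. For $s=1,-1$, it is $\Phi_0$ or $\zeta^2\Phi_2$, and for $s=2,-2$, it is $\Psi_0$ or $\zeta^4\Psi_4$, in the Kinnersley tetrad. The operator $\mathcal O_s$ equals $D^aD_a$ plus a potential that is even in $s$, where $D_a=\nabla_a+s\Gamma_a$ for a fixed vector $\Gamma_a$ [21]. It is therefore a wave operator, and its transpose is $\mathcal O_{-s}$. We denote its retarded and advanced Green's functions by $G^\pm$, and set $G^{\rm c}\equiv G^+-G^-$.

The worldline $\gamma(\tau)$ is timelike, with four-velocity $u^a$. We assume that it is *confined*: it stays in a compact interval of $r>r_+$, and $u^a$ and all of its derivatives are bounded in a stationary frame. Every bound geodesic is confined.

By a *worldline operator* $\mathcal P$, we mean a linear differential operator evaluated at $\gamma(\tau)$, whose coefficients and their $\tau$ derivatives are bounded. Given a smooth profile $\chi(\tau)$, we define a source and its retarded field by

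$$
\int\boldsymbol\epsilon\,\rho_{\mathcal P}\{\chi\}\,f\equiv\int d\tau\,\chi\,\mathcal Pf,\qquad \phi_{\mathcal P}\{\chi\}\equiv G^+\rho_{\mathcal P}\{\chi\}, \tag{2}
$$

for all test fields $f$. If $\mathcal P$ acts on fields of spin weight $s$, then $\phi_{\mathcal P}\{\chi\}$ has spin weight $-s$.

The physical source is $\rho_{\mathcal S}\{1\}$, for a worldline operator $\mathcal S$ of order $|s|$. For a scalar charge, $\mathcal S$ is multiplication by $q$. In the other cases, it is read off from Teukolsky's source terms for a point charge or point mass. Equation (1) can be solved for any source, so a varying profile does not conflict with conservation of charge or stress-energy.

### A. Regular fields

In a convex normal neighborhood, the Green's functions and the Detweiler–Whiting singular Green's function are [22, 23]

$$
G^\pm=-\frac{1}{4\pi}\left[U\delta_\pm(\sigma)+V\theta_\pm(-\sigma)\right],\qquad G^{\rm S}=-\frac1{8\pi}\left[U\delta(\sigma)-V\theta(\sigma)\right]. \tag{3}
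$$

Here $\sigma$ is the world function, and $U$ and $V$ are smooth. It follows that

$$
G^+-G^{\rm S}=\tfrac12G^{\rm c}-\frac{V}{8\pi}. \tag{4}
$$

The regular field is $\phi^{\rm R}\equiv(G^+-G^{\rm S})\rho_{\mathcal S}\{1\}$.

For $s\neq0$, the particle responds instead to the regular part $A^{\rm R}_a$ or $h^{\rm R}_{ab}$ of the Lorenz-gauge potential or metric perturbation. We assume, as usual, that the extreme scalars of the retarded potential or metric are the retarded solutions of Eq. (1). We now show that *the extreme scalars of $A^{\rm R}_a$ or $h^{\rm R}_{ab}$ agree with $\phi^{\rm R}$ on $\gamma$, together with all of their derivatives*. The argument uses the parity of singular fields that underlies mode-sum regularization [24].

The difference of these two regular fields is smooth, and it is also a difference of two singular fields. For $x$ near $\gamma$, the function $\sigma[x,\gamma(\tau)]$ has a nondegenerate maximum in $\tau$. By the Morse lemma, there is a smooth parameter $z(x,\tau)$ such that $2\sigma=Q(x)-z^2$, where $Q$ is the squared distance from $x$ to $\gamma$. For any smooth $A(x,z)$,

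$$
\int dz\,A\,\delta(\sigma)=\frac{A(x,\sqrt Q)+A(x,-\sqrt Q)}{\sqrt Q},\qquad \int dz\,A\,\theta(\sigma)=\int_{-\sqrt Q}^{\sqrt Q}dz\,A. \tag{5}
$$

A smooth even function of $\sqrt Q$ is a smooth function of $Q$. Both integrals are therefore of the form $Q^{-j-1/2}$ times a smooth function, with $j$ an integer. This form is preserved by differentiation, so it also applies to integrals of derivatives of $\delta(\sigma)$, and hence to both singular fields.

Now take any curve that crosses $\gamma$ transversally, at parameter value $y=0$. On this curve, $Q$ is $y^2$ times a positive smooth function. The difference of the regular fields is thus a smooth function of $y$ that remains smooth when multiplied by $y^{2j}|y|$. It must vanish to infinite order at $y=0$, which proves the claim.

### B. Conserved quantities

For bound geodesics, we use action-angle variables $(\vartheta^\alpha,J_\alpha)$, with $\alpha=t,r,\theta,\varphi$ and proper-time frequencies $\nu^\alpha$ [25]. An $n_r:n_\theta$ resonance is an eccentric, inclined orbit with $\nu^r/\nu^\theta=n_r/n_\theta$ in lowest terms.

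#### 1. Scalar and electromagnetic self-force

A scalar charge obeys $u^b\nabla_bp_a=-\varepsilon q\nabla_a\phi^{\rm R}$. Any function $P(x,p)$ that is conserved along geodesics therefore evolves as

$$
\frac{dP}{d\tau}=-\varepsilon\,\mathcal P\phi^{\rm R},\qquad \mathcal P=q\frac{\partial P}{\partial p_a}\nabla_a. \tag{6}
$$

For the Carter constant $K^{ab}p_ap_b$, the vector in $\mathcal P$ is $2K^{ab}p_b$, and for $J_\alpha$ it is $\partial x^a/\partial\vartheta^\alpha$. The correction to $d\vartheta^\alpha/d\tau$ has the same form, with the vector $-\partial x^a/\partial J_\alpha$.

For the other two theories, we use the specific Carter constant $K\equiv K^{ab}u_au_b$. Given a principal null tetrad with $l\cdot n=-1$ and $m\cdot\bar m=1$, we define the self-dual bivectors [26]

$$
\mathcal U=\bar m\wedge n,\qquad \mathcal V=l\wedge m,\qquad \mathcal W=m\wedge\bar m-l\wedge n. \tag{7}
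$$

As matrices, they satisfy $\mathcal U^2=\mathcal V^2=0$ and $\mathcal W^2=1$. Moreover, $\mathcal W$ anticommutes with $\mathcal U$ and $\mathcal V$ and commutes with $\bar{\mathcal W}$. The Killing–Yano tensor is $f_{ab}=\operatorname{Im}(\zeta\mathcal W_{ab})$, and $K=L_aL^a$, where $L_a\equiv f_{ab}u^b$.

A Maxwell field can be written as $2\operatorname{Re}(\Phi_0\,\mathcal U+\Phi_1\mathcal W+\Phi_2\mathcal V)$. Since $K^a{}_b$ commutes with $\mathcal W$, their product is antisymmetric, and $\Phi_1$ does not affect $K$. For a particle of charge $e$ and mass $\mu$, the Lorentz force gives

$$
\frac{dK}{d\tau}=\frac{4\varepsilon e}{\mu}\operatorname{Re}\left[u_aK^{ab}\left(\Phi^{\rm R}_0\,\mathcal U_{bc}+\Phi_2^{\rm R}\mathcal V_{bc}\right)u^c\right]. \tag{8}
$$

#### 2. Gravitational self-force

A point mass follows a geodesic of $g_{ab}+\varepsilon h^{\rm R}_{ab}$, which is a vacuum metric to first order [22]. We assume a gauge in which $h^{\rm R}_{ab}$ and its derivatives are bounded along $\gamma$. From the extreme Weyl scalars of $h^{\rm R}_{ab}$, we form

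$$
\begin{gathered}
X_{abcd}\equiv\Psi_0^{\rm R}\,\mathcal U_{ab}\,\mathcal U_{cd}+\Psi_4^{\rm R}\mathcal V_{ab}\mathcal V_{cd},\\
T_{abc}\equiv\frac{2\zeta^4}{3M}\mathcal W_c{}^e\nabla^dX_{abed},\qquad B_{ab}\equiv\operatorname{Im}\nabla^cT_{(a|c|b)}.
\end{gathered} \tag{9}
$$

The aim of this subsection is to show that, on a resonance with $n_r$ even and to first order in $\varepsilon$,

$$
\left\langle\frac{dK}{d\tau}\right\rangle=2\varepsilon\left\langle \operatorname{Im}(T_{abc})L^au^bu^c-\eta^au^bu^c\left(\nabla_bB_{ca}-\tfrac12\nabla_aB_{bc}\right)\right\rangle. \tag{10}
$$

Here $\eta^a$ is a periodic vector along $\gamma$, constructed below, which depends only on the background geodesic. The right-hand side therefore involves $h^{\rm R}_{ab}$ only through $\Psi_0^{\rm R}$ and $\Psi_4^{\rm R}$.

In Eqs. (11)–(15), the metric, derivative, and tetrad are those of the perturbed spacetime, and we drop terms of order $\varepsilon^2$. Since $\Psi_2\neq0$, null rotations of order $\varepsilon$ can be used to set $\Psi_1=\Psi_3=0$. The self-dual part of the Weyl tensor is then

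$$
\mathcal C_{abcd}=\Psi_2\left(2I_{abcd}+\tfrac32\mathcal W_{ab}\mathcal W_{cd}\right)+\varepsilon X_{abcd}, \tag{11}
$$

where $I_{abcd}=\frac14(g_{ac}g_{bd}-g_{ad}g_{bc}+i\epsilon_{abcd})$ projects onto self-dual bivectors.

We extend $\zeta$ to the perturbed spacetime by $\Psi_2=-M/\zeta^3$. We set $k_{ab}\equiv\zeta\mathcal W_{ab}$ and $\xi_a\equiv\mathcal W_{ab}\nabla^b\zeta$, and define $f_{ab}$ and $L_a$ as before. In the background, $\xi^a=(\partial_t)^a$ is real, so we may write $\operatorname{Im}\xi^a=\varepsilon Y^a$. We use three identities:

- The perturbed Killing–Yano equation,
$$
\nabla_ck_{ab}=\xi_ag_{bc}-\xi_bg_{ac}-i\epsilon_{abcd}\xi^d+\varepsilon T_{abc}. \tag{12}
$$
- The perturbed Killing equation,
$$
2\nabla_{(a}Y_{b)}=B_{ab}. \tag{13}
$$
- The evolution of the perturbed Carter constant,
$$
\frac{d}{d\tau}(L_aL^a)=2\varepsilon\left[\operatorname{Im}(T_{abc})L^au^bu^c-L^aY_a\right]. \tag{14}
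$$

**The perturbed Killing–Yano equation:** Let $I^\perp_{abcd}\equiv I_{abcd}+\frac14\mathcal W_{ab}\mathcal W_{cd}$, which projects onto the span of $\mathcal U$ and $\mathcal V$. The derivative of $\mathcal W_{ab}$ lies in this span. Applying $I^\perp$ to the first pair of indices of the Bianchi identity $\nabla^d\mathcal C_{abcd}=0$ gives

$$
\zeta\,\mathcal W_{cd}\nabla^d\mathcal W_{ab}=4I^\perp_{abcd}\nabla^d\zeta+\varepsilon\frac{2\zeta^4}{3M}I^\perp_{ab}{}^{ef}\nabla^dX_{efcd}. \tag{15}
$$

Contracting with $\mathcal W_e{}^c$ and using anticommutation, we find at zeroth order that $\zeta\nabla_e\mathcal W_{ab}=-4I^\perp_{abec}\xi^c$. As $X_{abcd}$ is trace-free, this implies

$$
\mathcal W^{ab}\nabla^dX_{abcd}=-X_{abcd}\nabla^d\mathcal W^{ab}=0,
$$

so the projector in the last term of Eq. (15) can be dropped. At first order, the same contraction then gives

$$
\zeta\nabla_e\mathcal W_{ab}=-4I^\perp_{abec}\xi^c+\varepsilon T_{abe}.
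$$

Adding $\mathcal W_{ab}\nabla_e\zeta=-4(I-I^\perp)_{abec}\xi^c$ yields Eq. (12). Note that $T_{abc}$ is trace-free: in any trace, $\mathcal W$ can be anticommuted past $\mathcal U$ and $\mathcal V$, leaving a trace of $\nabla^dX_{abcd}$.

**The perturbed Killing equation:** The trace of Eq. (12) is $\nabla^bk_{ab}=3\xi_a$, and so $\nabla_a\xi^a=0$. Its symmetrization is

$$
\nabla_{(c}k_{a)b}=\xi_{(a}g_{c)b}-\xi_bg_{ac}+\varepsilon T_{(a|b|c)}.
$$

In vacuum, any two-form satisfies $\nabla^b\nabla_{(c}k_{a)b}=\nabla_{(c}\nabla^bk_{a)b}$. Taking the divergence therefore gives $2\nabla_{(a}\xi_{c)}=\varepsilon\nabla^bT_{(a|b|c)}$. This is the identity of [18], and Eq. (13) is its imaginary part.

**The evolution of the perturbed Carter constant:** Along a geodesic, the imaginary part of Eq. (12) gives

$$
u^c\nabla_cL_a=\varepsilon\left[\operatorname{Im}(T_{abc})u^bu^c-Y_a-(Y\cdot u)u_a\right].
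$$

Contracting with $2L^a$, which is orthogonal to $u^a$, yields Eq. (14).

The perturbed $L_aL^a$ differs from $K$ by $\varepsilon$ times a bounded quantity, so the two have the same average rate of change. It remains to eliminate $Y^a$ from Eq. (14). Let $\mathsf J$ be the geodesic deviation operator along $\gamma$, so that Jacobi fields satisfy $\mathsf J\eta=0$. The formula for the Lie derivative of the connection, together with Eq. (13), gives

$$
(\mathsf JY)_a=u^bu^c\left(\nabla_bB_{ca}-\tfrac12\nabla_aB_{bc}\right). \tag{16}
$$

Suppose that $\mathsf J\eta=L$ has a periodic solution. Since $\mathsf J$ is formally self-adjoint, and $Y^a$ and its derivative are bounded, we have $\langle L\cdot Y\rangle=\langle\eta\cdot\mathsf JY\rangle$. This proves Eq. (10).

To construct $\eta^a$, let $\tau_*\equiv\pi n_r/\nu^r$, which is half of the resonant period. Since $n_r$ is even and $n_\theta$ is odd, a time $\tau_*$ advances $\vartheta^r$ by a multiple of $2\pi$ and $\vartheta^\theta$ by an odd multiple of $\pi$. Reflection in the equatorial plane acts as $\vartheta^\theta\to\vartheta^\theta+\pi$. Hence $\gamma(\tau+\tau_*)=\iota[\gamma(\tau)]$, where $\iota$ is this reflection combined with translations in $t$ and $\varphi$. The tensor $f_{ab}$ is odd under the reflection, so $L(\tau+\tau_*)=-\iota_*L(\tau)$.

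Consider the flow of the Hamiltonian $\frac12g^{ab}p_ap_b$ for a time $\tau_*$, followed by $\iota^{-1}$. If $J_0$ denotes the actions of $\gamma$, this map is

$$
(\vartheta,J)\mapsto\left(\vartheta+[\nu(J)-\nu(J_0)]\tau_*,\,J\right).
$$

Its linearization on $\gamma$ has only the eigenvalue $1$, so no nonzero Jacobi field satisfies $\eta(\tau+\tau_*)=-\iota_*\eta(\tau)$. The equation $\mathsf J\eta=L$ therefore has exactly one solution that satisfies this condition. This solution has period $2\tau_*$, and it can be found by variation of constants.

## III. Flux-balance laws

Equations (6), (8), and (10) express each rate of change in terms of quantities $\mathcal P\phi^{\rm R}$. In this section, we show that any such quantity is a flux, for each value of $s$.

### A. Conserved currents

For fields $\phi_1$ and $\phi_2$ of spin weights $-s$ and $s$, the symplectic current is [15, 16]

$$
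\omega_{abc}\{\phi_1,\phi_2\}=\epsilon_{dabc}\left(\phi_2D^d\phi_1-\phi_1D^d\phi_2\right). \tag{17}
$$

It satisfies $d\boldsymbol\omega=\boldsymbol\epsilon\,(\phi_2\mathcal O_{-s}\phi_1-\phi_1\mathcal O_s\phi_2)$. We take two cylinders $r=r_{\rm in}$ and $r=r_{\rm out}$ that enclose the worldline between them. The total outward flux is

$$
\mathcal F\{\phi_1,\phi_2\}=\left[\int dt\,d\Omega\left(\Delta\phi_2\,\partial_r\phi_1-\Delta\phi_1\,\partial_r\phi_2-s\frac{d\Delta}{dr}\phi_1\phi_2\right)\right]_{r_{\rm in}}^{r_{\rm out}}. \tag{18}
$$

For the fields used below, conservation and decay make each of the two terms independent of its radius. The cylinders can thus be moved out to the horizon and null infinity, and we refer to $\mathcal F$ as the flux through these surfaces.

We cover the $\tau$ axis by short, equally spaced intervals $I_j$ with centers $\tau_j$, and write $t_j\equiv t(\tau_j)$. We need three properties.

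- **Decay.** If $\chi$ is supported in $I_j$, then $\phi_{\mathcal P}\{\chi\}$ is smooth on the cylinders, and $G^{\rm c}\rho_{\mathcal P}\{\chi\}$ is smooth between them. Each of their derivatives is bounded there by
$$
C\,\|\chi\|_{C^p}\,(1+|t-t_j|)^{-3}, \tag{19}
$$
with $C$ and $p$ independent of $j$ and $\chi$.

- **Global Green's identity.** If $\chi_1$ has compact support, and $\chi_2$ and its derivatives are bounded, then
$$
\mathcal F\big\{\phi_{\mathcal P}\{\chi_1\},\phi_{\mathcal S}\{\chi_2\}\big\}=\int d\tau\,\chi_1\,\mathcal P\,G^{\rm c}\rho_{\mathcal S}\{\chi_2\}. \tag{20}
$$

- **Time ordering.** Let $b(y)$ be a smooth even function that is supported in $[-1,1]$ and equals one on $[-\frac12,\frac12]$. Define the smooth step
$$
\Theta_\Lambda(y)\equiv\tfrac12b(\Lambda y)+[1-b(\Lambda y)]\,\theta(y). \tag{21}
$$
For large $\Lambda$, in a neighborhood of any point $\gamma(\tau_1)$ with $|\tau_1-\tau|<1/(2\Lambda)$,
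$$
\phi^{\rm R}=G^{\rm c}\rho_{\mathcal S}\{\Theta_\Lambda(\tau-\cdot)\}-\frac1{8\pi}\int d\tau'\,b[\Lambda(\tau-\tau')]\,\mathcal S'V[\,\cdot\,,\gamma(\tau')], \tag{22}
$$
where $\mathcal S'$ acts on the second argument of $V$.

**Decay:** Our analytic input is Price's law. For $|a|<M$, a solution of the homogeneous Teukolsky equation with smooth, compactly supported initial data is $O(t^{-3})$, together with its time derivatives, uniformly on compact intervals of $r$. This is contained in Theorem 1.2 of Millet [27]; for $s=0$, see also [28].

The same bound follows for all other derivatives, by commuting with $\partial_\varphi$ and the angular Teukolsky operator, and then using the equation to control radial derivatives. It therefore holds for $G^+f$ when $f$ is smooth and compactly supported, and for $G^-f$ by $t$–$\varphi$ reflection. For $f$ supported in a fixed compact set, the uniform boundedness principle shows that the constants are controlled by finitely many derivatives of $f$.

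Now let $\chi$ be supported in $I_j$. We take the intervals short enough that $\gamma(I_j)$ lies inside a causally convex normal neighborhood between the cylinders. There, Eq. (3) shows that $\phi\equiv\phi_{\mathcal P}\{\chi\}$ is smooth away from $\gamma(I_j)$, since $\partial\sigma/\partial\tau\ne0$ at points that are null separated from a timelike curve. It also bounds the derivatives of $\phi$ in terms of finitely many derivatives of $\chi$.

Let $\psi$ be a cutoff that is supported in this neighborhood and equals one near $\gamma(I_j)$. Then

$$
\rho_{\mathcal P}\{\chi\}=f+\mathcal O(\psi\phi),\qquad f\equiv-[\mathcal O,\psi]\phi,
$$

where $f$ is smooth and compactly supported. Hence $\phi=G^+f$ on the cylinders, and $G^{\rm c}\rho_{\mathcal P}\{\chi\}=G^{\rm c}f$ everywhere. Since $\gamma$ is confined, these estimates are uniform in $j$ after a time translation. This proves Eq. (19). The bound is summable in $j$, so a partition of unity also defines these fields for profiles that do not have compact support.

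**Global Green's identity:** First let each profile be supported in a single interval, with corresponding smooth sources $f_1$ and $f_2$. We apply Stokes' theorem between the cylinders. The end-caps vanish in the limit, by the decay just established, and so

$$
\mathcal F\{G^+f_1,G^+f_2\}=\int\boldsymbol\epsilon\left(f_1G^+f_2-f_2G^+f_1\right)=\int\boldsymbol\epsilon\,f_1G^{\rm c}f_2.
$$

The second equality holds because $G^+$ for spin weight $-s$ is the transpose of $G^-$ for spin weight $s$.

The field $G^{\rm c}f_2=G^{\rm c}\rho_{\mathcal S}\{\chi_2\}$ is a smooth homogeneous solution. We may therefore replace $f_1$ by $\rho_{\mathcal P}\{\chi_1\}$, which gives Eq. (20). The general case follows by a partition of unity, since Eq. (19) makes both sides absolutely convergent.

**Time ordering:** We split the physical profile as $1=\chi_-+b+\chi_+$, where $b$ stands for $b[\Lambda(\tau-\cdot)]$, and $\chi_-$ and $\chi_+$ are supported in the past and future of $\gamma(\tau_1)$. Near this point, the three pieces contribute as follows.

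For $\chi_+$, both $G^+$ and $G^{\rm S}$ give zero. For $\chi_-$, both $G^-$ and $G^{\rm S}$ give zero, so the contribution to $\phi^{\rm R}$ is $G^{\rm c}\rho_{\mathcal S}\{\chi_-\}$. For $b$, we use Eq. (4). Since $\chi_-+\frac12b=\Theta_\Lambda(\tau-\cdot)$, the sum is Eq. (22).

### B. Integrated flux-balance laws

Fix an integer $N\ge0$. By adjusting $b$ on $\frac12<|y|<1$, we can make its moments of orders $0,\dots,N-1$ vanish. Let $\beta$ be a smooth function supported in $(-\frac12,\frac12)$, with unit integral and vanishing moments of orders $1,\dots,N$, and set $\beta_\Lambda(y)\equiv\Lambda\beta(\Lambda y)$. Then, for any confined worldline and any worldline operator,

$$
\mathcal P\phi^{\rm R}\big|_{\gamma(\tau)}=\mathcal F\big\{\phi_{\mathcal P}\{\beta_\Lambda(\tau-\cdot)\},\,\phi_{\mathcal S}\{\Theta_\Lambda(\tau-\cdot)\}\big\}+O(\Lambda^{-N-1}), \tag{23}
$$

locally uniformly in $\tau$.

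To prove this, we apply $\mathcal P$ to Eq. (22) and integrate against $\beta_\Lambda(\tau-\tau_1)$. By Taylor's theorem, the left-hand side becomes $\mathcal P\phi^{\rm R}|_{\gamma(\tau)}+O(\Lambda^{-N-1})$. The first term on the right is the flux, by Eq. (20). The second is $O(\Lambda^{-N-1})$, because $V$ is smooth and the moments of $b$ vanish.

Both fields in Eq. (23) are retarded. The first is emitted by a short pulse at $\gamma(\tau)$. The second is the field of the physical source, switched off in two equal steps on either side of this pulse. Nothing is subtracted, and the left-hand side is the whole regular field, including its conservative part.

For a scalar charge, we can now integrate Eq. (6). For any constant of geodesic motion $P$,

$$
\begin{gathered}
P(\tau')-P(\tau)=-\varepsilon\lim_{\Lambda\to\infty}\int_{H^+\cup\mathscr I^+}\boldsymbol{\mathcal J}_\Lambda,\\
\boldsymbol{\mathcal J}_\Lambda\equiv\int_\tau^{\tau'}d\tau''\,\boldsymbol\omega\big\{\phi_{\mathcal P}\{\beta_\Lambda(\tau''-\cdot)\},\,\phi_{\mathcal S}\{\Theta_\Lambda(\tau''-\cdot)\}\big\}.
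\end{gathered} \tag{24}
$$

The time-ordered current $\boldsymbol{\mathcal J}_\Lambda$ is conserved off the worldline. In contrast with the integrated laws of [7], it does not contain $\phi^{\rm R}$, and there are no end-caps that cross the worldline. It also applies directly to the Carter constant, without the use of action-angle variables.

If $\gamma$ is the background geodesic, Eq. (24) holds up to $O(\varepsilon^2)$. If $\gamma$ is a confined, self-consistent solution of the equation of motion, it holds exactly.

### C. Averaged flux-balance laws

We now take $\gamma$ to be a bound geodesic. We assume that the coefficients of $\mathcal P$ and $\mathcal S$ are smooth functions of $\vartheta^r$ and $\vartheta^\theta$ or, on a resonance, that they have the period of the orbit. Let $\mathcal F_{\mathcal T}$ be the part of the flux (18) with $|t|\le\nu^t\mathcal T$. The average flux for sources modulated at frequency $\lambda$ is

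$$
F(\lambda)\equiv\lim_{\mathcal T\to\infty}\frac{1}{2\mathcal T}\,\mathcal F_{\mathcal T}\big\{\phi_{\mathcal P}\{e^{i\lambda\tau}\},\,\phi_{\mathcal S}\{e^{-i\lambda\tau}\}\big\}. \tag{25}
$$

We will show that, on and off resonances,

$$
\langle\mathcal P\phi^{\rm R}\rangle=\tfrac12F(0)+\frac{1}{2\pi i}\operatorname{f.p.}\int_0^\infty\frac{d\lambda}{\lambda}\,w(\lambda/\Lambda)\left[F(\lambda)-F(-\lambda)\right]. \tag{26}
$$

Here $w$ is any even Schwartz function with $w(0)=1$, such as a Gaussian. As $\Lambda\to\infty$, the integral has an asymptotic expansion consisting of a constant and *odd* powers of $\Lambda$, finitely many of them positive. The symbol f.p. denotes the constant. If the Fourier transform of $w$ vanishes near the origin, there are no positive powers, and f.p. is an ordinary limit.

To begin, we define

$$
\mathcal G\{\chi\}\equiv\big\langle\mathcal P\,G^{\rm c}\rho_{\mathcal S}\{\chi(\tau-\cdot)\}\big\rangle, \tag{27}
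$$

where the profile is held fixed when $\mathcal P$ acts at $\gamma(\tau)$. By Eq. (19), the averaged quantity is a uniform limit of continuous quasi-periodic functions, so the average exists. The same bound gives

$$
|\mathcal G\{\chi\}|\le C\sum_j(1+|j|)^{-3}\|\chi\|_{C^p(I_j)}.
$$

In particular, $\mathcal G\{e^{i\lambda y}\}$ is a continuously differentiable function of $\lambda$ that grows at most polynomially.

Next, we show that $F(\lambda)=\mathcal G\{e^{i\lambda y}\}$. We insert a partition of unity into the first field in Eq. (25). The second field is bounded on the cylinders, and $t_j=\nu^t\tau_j+O(1)$. By Eq. (19), $\mathcal F_{\mathcal T}$ therefore differs by $O(1)$ from the total flux of the pieces with $|\tau_j|\le\mathcal T$. By Eq. (20), this total flux is

$$
\int_{-\mathcal T}^{\mathcal T}d\tau\,\mathcal P\,G^{\rm c}\rho_{\mathcal S}\{e^{i\lambda(\tau-\cdot)}\}+O(1).
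$$

Dividing by $2\mathcal T$ gives the claim.

The right-hand side of Eq. (26), before the finite part is taken, is therefore $\mathcal G\{\Theta^w_\Lambda\}$, where

$$
\Theta^w_\Lambda(y)\equiv\frac12+\frac1\pi\int_0^\infty\frac{d\lambda}{\lambda}\,w(\lambda/\Lambda)\sin\lambda y=\frac12+\frac{\operatorname{sgn}y}{2}\left[1-H(\Lambda|y|)\right].
$$

Here $H(x)\equiv2\int_x^\infty\hat w(x')\,dx'$ and $\hat w(x)\equiv\frac1{2\pi}\int w(\lambda)e^{i\lambda x}d\lambda$. The bound on $\mathcal G$ justifies applying it under the $\lambda$ integral.

For small $y\neq0$, only the tail term in Eq. (3) contributes to $\mathcal G$. A distribution supported at a point is a finite sum of derivatives of the delta function. Hence, for $\chi$ supported near zero,

$$
\mathcal G\{\chi\}=\sum_jc_j\,\chi^{(j)}(0)-\frac1{4\pi}\int dy\,\operatorname{sgn}(y)\,v(y)\chi(y), \tag{28}
$$

where the sum is finite, and $v(y)\equiv\langle\mathcal P\mathcal S'V[\gamma(\tau),\gamma(\tau-y)]\rangle$ is smooth.

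Now fix a large $\Lambda_0$, and write $b_0(y)\equiv b(\Lambda_0y)$. Averaging Eq. (22) gives

$$
\langle\mathcal P\phi^{\rm R}\rangle=\mathcal G\{\Theta_{\Lambda_0}\}-\frac1{8\pi}\int dy\,b_0v.
$$

By Eq. (21), we also have

$$
\Theta^w_\Lambda-\Theta_{\Lambda_0}=b_0\left(\Theta^w_\Lambda-\tfrac12\right)+(1-b_0)\left(\Theta^w_\Lambda-\theta\right).
$$

The second term and its derivatives decrease faster than any power of $\Lambda$. The first term is odd in $y$, and we apply Eq. (28) to it. The result is

$$
\mathcal G\{\Theta^w_\Lambda\}=\langle\mathcal P\phi^{\rm R}\rangle+\sum_{j\ \rm odd}c_j\,\hat w^{(j-1)}(0)\,\Lambda^j+\frac1{8\pi}\int dy\,b_0(y)\,v(y)\,H(\Lambda|y|)+O(\Lambda^{-\infty}). \tag{29}
$$

When $v$ is Taylor expanded, only its even part contributes to the integral, and it produces the powers $\Lambda^{-1},\Lambda^{-3},\dots$. This proves Eq. (26). The coefficients of the odd powers never need to be known, since any finite number of them can be cancelled by combining results at different values of $\Lambda$.

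#### 1. Scalar self-force

Let $\phi_\lambda\equiv\phi_{\mathcal S}\{e^{-i\lambda\tau}\}$ be the retarded field of a charge $qe^{-i\lambda\tau}$. For $\mathcal P=q$, we write $F(\lambda)=-2i\mathcal N(\lambda)$. The function $\mathcal N$ is real and odd in $\lambda$, and it is the Klein–Gordon number flux of $\phi_\lambda$. Equation (26) then gives the averaged conservative Hamiltonian:

$$
\mathcal H\equiv\tfrac12q\langle\phi^{\rm R}\rangle=-\frac1\pi\operatorname{f.p.}\int_0^\infty\frac{d\lambda}{\lambda}\,w(\lambda/\Lambda)\,\mathcal N(\lambda). \tag{30}
$$

For the action variables, the first field in Eq. (25) is $\partial_\alpha\phi_{-\lambda}$, where $\partial_\alpha$ is the derivative with respect to the initial value of $\vartheta^\alpha$. This derivative is the symmetry operator introduced in [7]. We call the corresponding flux $F_\alpha(\lambda)$. By the antisymmetry of $\boldsymbol\omega$ and the product rule, $F_\alpha(\lambda)-F_\alpha(-\lambda)=-2i\,\partial_\alpha\mathcal N(\lambda)$. Hence

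$$
\left\langle\frac{dJ_\alpha}{d\tau}\right\rangle=-\frac\varepsilon2F_\alpha(0)+\frac{\varepsilon}{\pi}\operatorname{f.p.}\int_0^\infty\frac{d\lambda}{\lambda}\,w(\lambda/\Lambda)\,\partial_\alpha\mathcal N(\lambda). \tag{31}
$$

The first term is the known dissipative flux. The second is the conservative term that had to be evaluated on the worldline in [6, 8, 9, 11]. It vanishes off resonance, where $\mathcal N$ does not depend on the initial angles (see the Appendix). Taking $\mathcal P=q(\partial x^a/\partial J_\alpha)\nabla_a$ in Eq. (26) similarly gives the shifts of the orbital frequencies.

#### 2. Electromagnetic and gravitational self-force

The right-hand side of Eq. (10) has the form $\varepsilon\operatorname{Im}\sum_{s=\pm2}\langle\mathcal P_s\phi^{\rm R}_s\rangle$. The operators $\mathcal P_{\pm2}$ are of third order, and they are read off from Eqs. (9) and (10) by omitting the symbol Im. By Sec. II A, the Weyl scalars of $h^{\rm R}_{ab}$ can be replaced here by the regular Teukolsky fields. On every resonance with $n_r$ even, we therefore have

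$$
\left\langle\frac{dK}{d\tau}\right\rangle=\varepsilon\operatorname{Im}\sum_{s=\pm2}\left[\tfrac12F_s(0)+\frac1{2\pi i}\operatorname{f.p.}\int_0^\infty\frac{d\lambda}{\lambda}\,w(\lambda/\Lambda)\,\big(F_s(\lambda)-F_s(-\lambda)\big)\right], \tag{32}
$$

where $F_s$ is the flux (25) for $\mathcal P_s$.

The energy and angular momentum obey their usual flux-balance laws on resonances [29]. With Eq. (32), the averaged evolution of all three constants of motion is thus determined by asymptotic Teukolsky amplitudes.

In the electromagnetic case, the same formula holds on every bound geodesic, with $s=\pm1$ and the operators read off from Eq. (8). Since Eq. (8) holds at each instant, Eq. (23) gives an integrated law in this case as well.

## IV. Discussion

In this paper, we have shown that flux-balance laws are not restricted to dissipative effects. Once the source is allowed to vary along the worldline, the symplectic flux of retarded fields determines the regular field and all of its derivatives at the particle. For a scalar charge, this turns the local laws of [7] into asymptotic ones, and it converts the remaining worldline term of [8] into a flux. For gravity, it gives the conservative evolution of the Carter constant on the $2:3$ resonance from the Teukolsky equation alone.

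These laws require more data than their dissipative counterparts. The usual amplitudes are needed only at the harmonics of the orbital frequencies, whereas Eq. (26) needs them at a continuum of shifted frequencies. In exchange, it needs only homogeneous radial solutions and their averages along the orbit. We have not evaluated these integrals numerically, and we make no claim about their cost relative to mode-sum regularization.

The gravitational result has two further limitations. First, it does not cover resonances with $n_r$ odd, such as $1:2$. Equation (14) still holds there, but Eq. (13) determines $Y^a$ only up to a Killing vector, and there is no reflection symmetry to remove this ambiguity from $\langle L\cdot Y\rangle$. Second, we have not obtained the gravitational frequency shifts. These depend on perturbations of the mass and spin, which $\Psi_0$ and $\Psi_4$ do not detect. In both cases, the missing information is a finite number of constants in $h^{\rm R}_{ab}$, and it would be interesting to find flux formulas for them.

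## Appendix: Mode amplitudes

Here we evaluate $F(\lambda)$ at the horizon and infinity. Let $S_{lm\omega}(\theta)$ be the real spheroidal harmonics of spin weight $s$, normalized by $\int d\Omega\,S_{lm\omega}S_{l'm\omega}=\delta_{ll'}$. We use the same functions for the labels $(-s,-m,-\omega)$.

We define $p\equiv\omega-ma/(2Mr_+)$ and the surface gravity $\kappa\equiv(r_+-M)/(2Mr_+)$. With $r^*$ the tortoise coordinate, the radial solutions are normalized by

$$
R^{\rm up}\sim r^{-2s-1}e^{i\omega r^*}\quad(r\to\infty),\qquad R^{\rm in}\sim\frac{\Delta^{-s}e^{-ipr^*}}{\sqrt{2Mr_+}}\quad(r\to r_+). \tag{A1}
$$

Their Wronskian $W\equiv\Delta^{s+1}(R^{\rm in}\partial_rR^{\rm up}-R^{\rm up}\partial_rR^{\rm in})$ is nonzero for real $\omega\ne0$, by mode stability [30]. The retarded Green's function is

$$
G^+(x,x')=\int\frac{d\omega}{2\pi}\sum_{lm}\frac{\Delta^s(r')\,R^{\rm in}(r_<)R^{\rm up}(r_>)}{W}\,S(\theta)S(\theta')\,e^{im(\varphi-\varphi')-i\omega(t-t')}. \tag{A2}
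$$

Outside or inside the radial range of the orbit, $\phi_{\mathcal S}\{e^{-i\lambda\tau}\}$ is therefore $\sum_{lm\omega}Z^{\rm up/in}R^{\rm up/in}S\,e^{i(m\varphi-\omega t)}$, where

$$
Z^{\rm up/in}_{lm\omega}=\frac{1}{\nu^tW}\Big\langle e^{-i\lambda\tau}\,\mathcal S\big[\Delta^sR^{\rm in/up}S\,e^{i(\omega t-m\varphi)}\big]\Big\rangle. \tag{A3}
$$

This average vanishes unless

$$
\omega\nu^t=\lambda+m\nu^\varphi+k\nu^\theta+n\nu^r \tag{A4}
$$

for some integers $k$ and $n$. Let $\tilde Z^{\rm up/in}_{lm\omega}$ be the amplitudes of $\phi_{\mathcal P}\{e^{i\lambda\tau}\}$. They are obtained from Eq. (A3) by replacing $\mathcal S$ with $\mathcal P$ and reversing the signs of $s$, $m$, $\omega$, and $\lambda$.

Both fields are smooth and quasi-periodic on the cylinders, so Parseval's identity reduces Eq. (25) to a convergent sum of radial Wronskians. Evaluating these with Eqs. (18) and (A1), we find

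$$
F(\lambda)=-2i\nu^t\sum_{lm\omega}\left[\omega\,\tilde Z^{\rm up}Z^{\rm up}+(p-is\kappa)\,\tilde Z^{\rm in}Z^{\rm in}\right]. \tag{A5}
$$

This holds except at the countably many values of $\lambda$ for which some $\omega$ or $p$ vanishes. At those values, including $\lambda=0$, $F$ is determined by continuity. For a scalar charge, Eq. (A5) gives

$$
\mathcal N(\lambda)=\nu^t\sum_{lm\omega}\left(\omega|Z^{\rm up}|^2+p|Z^{\rm in}|^2\right). \tag{A6}
$$

On a resonance, several pairs $(k,n)$ contribute to each amplitude. Their interference makes $\mathcal N$ depend on the initial angles, and this is the origin of the conservative term in Eq. (31).

Off resonance, only one pair contributes, and $\partial_\alpha Z=-i\Xi_\alpha Z$, with $\Xi_\alpha=(-\omega,n,k,m)$. Then $\partial_\alpha\mathcal N=0$, and Eq. (31) becomes

$$
\left\langle\frac{dJ_\alpha}{d\tau}\right\rangle=-\varepsilon\nu^t\sum\Xi_\alpha\left(\omega|Z^{\rm up}|^2+p|Z^{\rm in}|^2\right)\Big|_{\lambda=0}. \tag{A7}
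$$

This is the known non-resonant law [7], written in our normalization of the modes.

Finally, we check the sign and normalization of the conservative term in a solvable example, although it lies outside the Kerr setting. A static charge at a distance $d$ from a Dirichlet plane in flat spacetime does not radiate. The method of images shows that the modulated charge has

$$
\mathcal N(\lambda)=\frac{q^2}{4\pi}\left(\lambda-\frac{\sin2\lambda d}{2d}\right). \tag{A8}
$$

In Eq. (30), the first term contributes a multiple of $\Lambda$, which has no finite part. The second gives $q\phi^{\rm R}=q^2/(8\pi d)$, which is exactly the interaction energy of the charge with its image.
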